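\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\CIM}{CIM}
\DeclareMathOperator{\COR}{COR}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\conv}{conv}

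\begin{document}

\title[CIM Polytopes with Arbitrary Interventions]{Hyperplane Representations of Characteristic Imset Polytopes with Arbitrary Interventions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Score-based causal discovery with a known skeleton is a linear program over a characteristic imset (CIM) polytope.
Hollering, Johnson and Solus found a hyperplane representation of this polytope when the skeleton is a tree and each experiment targets a single leaf.
We give one for arbitrary intervention targets and every skeleton whose blocks are cliques or cycles.
Our method reads an imset as the net inflow of a flow in a network.
The directed cuts of this network suffice exactly when the skeleton is a block graph, and in that case we determine all facets.
We also show that no comparable description can cover all skeletons: correlation polytopes occur as faces, both for chordal skeletons and for bipartite skeletons of bounded degree.
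\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the linear inequalities that define characteristic imset (CIM) polytopes.
A directed acyclic graph (DAG) on $[p]$ specifies a statistical model for $p$ random variables, and causal discovery asks for the DAG behind a given data set.
Observational data determine the DAG only up to Markov equivalence.
Experiments that perturb sets of variables $I_1,\dots,I_K$ determine it up to the finer relation of $\ci$-Markov equivalence, where $\ci=(\emptyset,I_1,\dots,I_K)$ \cite{HB,YKU}.
Characteristic imsets are $0/1$-vectors representing these classes, and scores such as the BIC are affine functions of them \cite{HLS,HJS}.
Once a skeleton $G$ has been estimated, the best class is therefore found by linear programming over the convex hull $\CIM_G^\ci$ of the imsets with that skeleton.

\begin{problem}\label{prob}
Given a graph $G$ and targets $\ci$, find an H-representation of $\CIM_G^\ci$.
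\end{problem}

Hollering, Johnson and Solus \cite{HJS} solved this problem when $G$ is a tree and each $I_k$ is a single leaf, using toric fiber products and Fourier--Motzkin elimination.
An auxiliary theorem of theirs admits targets of degree two, but restricts the directions of the adjacent edges, and they ask for a result about internal targets without such restrictions.
Linusson, Restadh and Solus \cite{LRS} described the edges of the observational polytope for trees and cycles.
H-representations of other CIM polytopes are known for DAGs with a fixed variable order \cite{XY} and for DAGs of in-degree at most one \cite{CHP}.
The recent paper \cite{CHP} notes that the work on fixed skeletons is still limited to trees.

We remove every restriction on the targets, and we allow a class of skeletons that contains all trees, complete graphs, block graphs and cacti.

\begin{theorem}\label{thm:main}
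Let every block of $G$ be a clique or a cycle, and let $\ci$ be any sequence of intervention targets. Then $\CIM_G^\ci$ has an H-representation consisting of
\begin{itemize}
\item the flow equations, clique equations and cut inequalities (Definition~\ref{def:cut}), and
\item the sink inequalities and parity-cut inequalities (Definition~\ref{def:parity}).
\end{itemize}
\end{theorem}

The first group of constraints is valid for every graph. We determine exactly when it suffices, and which of its inequalities are then needed.

\begin{theorem}\label{thm:block}
Let $G$ and $\ci$ be arbitrary. The flow equations, clique equations and cut inequalities define $\CIM_G^\ci$ if and only if $G$ is a block graph. In that case the facets are in bijection with the forked and exceptional dibonds (Definitions~\ref{def:forked} and~\ref{def:exceptional}).
\end{theorem}

For trees this gives a minimal H-representation under arbitrary interventions (Corollary~\ref{cor:trees}), which answers the question from \cite{HJS}.
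One would like to solve Problem~\ref{prob} for every $G$, and the next result is an obstruction to doing so.
Let $\COR_k=\conv\{(\xi_i\xi_j)_{i\le j}:\xi\in\{0,1\}^k\}$ be the correlation polytope.

\begin{theorem}\label{thm:hard}
For each $k\ge3$ there are a chordal graph and a bipartite graph of maximum degree at most six, each with $O(k^2)$ vertices, such that for either graph $G$ and every $\ci$ some face of $\CIM_G^\ci$ is affinely isomorphic to $\COR_k$.
\end{theorem}

Our proofs build on two earlier ideas.
The first is to obtain imset inequalities by projecting the family variables of Jaakkola et al.\ \cite{JSGM}. Studen\'y and Haws \cite{SH} did this for all DAGs on $[p]$, which leads to inequalities indexed by classes of sets closed under supersets; see also \cite{CHS,JS}. Our cut inequalities adapt these to a fixed skeleton and fixed targets.
The second is Fiorini's proof \cite{Fio} of a theorem of Falmagne \cite{Fal}, which views a random linear order as a flow on the Boolean lattice.

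Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:cuts} and~\ref{sec:facets} prove Theorem~\ref{thm:block}, Section~\ref{sec:cycles} proves Theorem~\ref{thm:main}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. We close with applications and open questions.

\section{Preliminaries}\label{sec:prelim}

We abbreviate $A\cup\{v\}$ to $A\cup v$, and write $w(X)=\sum_{i\in X}w_i$ for a vector $w$.

\subsection{Interventional DAGs and imsets}
Let $G$ be a graph on $V=[p]$, and let $N(v)$ be the set of neighbors of $v$.
Put $\cz=\{z_1,\dots,z_K\}$ and $Z_v=\{z_k:v\in I_k\}$.
Two vertices $u,v$ belong to the same \emph{class} if $Z_u=Z_v$, and $W_v$ denotes the class of $v$.

For an acyclic orientation $\cg$ of $G$, the DAG $\cg^\ci$ on $V\cup\cz$ has the additional edges $z\to v$ for $z\in Z_v$.
Its \emph{characteristic imset} $c_{\cg^\ci}$ has a coordinate for each $S\subseteq V\cup\cz$. This coordinate is $1$ if some $v\in S\cap V$ has all other elements of $S$ as parents, and is $0$ otherwise.
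(This differs from the usual convention only in the constant coordinates $S\subseteq\cz$.)
Two orientations have the same imset if and only if their DAGs $\cg^\ci$ have the same v-structures, that is, if and only if they are $\ci$-Markov equivalent \cite{HLS,YKU}.
Following \cite{HJS}, let
\[
\CIM_G^\ci=\conv\{c_{\cg^\ci}:\cg\text{ is an acyclic orientation of }G\}.
\]
This polytope is a product over the components of $G$, so we assume that $G$ is connected and $p\ge2$.

\subsection{Blocks}
A \emph{block} of $G$ is a maximal connected subgraph that has no cut vertex of its own. We identify it with its vertex set.
An orientation is acyclic if and only if it is acyclic on each block.
A \emph{hole} is an induced cycle of length at least four, and a \emph{diamond} is $K_4$ minus an edge.
A \emph{block graph} is a graph whose blocks are cliques, or equivalently a graph with no hole and no induced diamond.

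\subsection{Flows}
A network is a directed graph, and we speak of its \emph{nodes} and \emph{arcs}. A \emph{flow} is a real vector indexed by the arcs.
An \emph{upset} is a set $\cu$ of nodes that no arc leaves. The set $\delta(\cu)$ of arcs entering it is a \emph{dicut}, and a minimal nonempty dicut is a \emph{dibond}.
We use three standard facts. Every dicut is a disjoint union of dibonds. The dibonds are the dicuts that split one connected component into two connected parts. Any two arcs of a dibond lie on a common undirected cycle.

\begin{theorem}[Gale \cite{Gale}]\label{thm:gale}
A vector $m$ indexed by the nodes is the net inflow of a nonnegative flow if and only if its entries sum to zero and $m(\cu)\ge0$ for every upset $\cu$.
\end{theorem}

\section{Cut Inequalities}\label{sec:cuts}

\subsection{The imset network}
A \emph{family} is a pair $(v,A)$ with $A\subseteq N(v)$.
An orientation $\cg$ \emph{uses} $(v,A)$ if $\pa_\cg(v)=A$.
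Let $y_\cg$ be the indicator vector of the families it uses, and let $Q_G$ be the convex hull of the vectors $y_\cg$ with $\cg$ acyclic.
Every family is used by some acyclic orientation.

\begin{definition}
The \emph{imset network} $\Gamma$ has the subsets of $V\cup\cz$ as nodes. Its arcs are the families, with $(v,A)$ running from $A\cup Z_v$ to $A\cup Z_v\cup v$. For a flow $y$ and a vector $x$, put
\[
\pi(y)_S=\sum_{v\in S\cap V}\ \sum_{A:\,S\subseteq A\cup Z_v\cup v}y_{v,A},
\qquad
m_T(x)=\sum_{S\supseteq T}(-1)^{|S\setminus T|}x_S .
\]
\end{definition}

\begin{lemma}\label{lem:inflow}
We have $\CIM_G^\ci=\pi(Q_G)$. Moreover, $\pi(y)=x$ if and only if the net inflow of $y$ at each node $T$ is $m_T(x)$.
\end{lemma}

\begin{proof}
In a DAG at most one element of $S$ has all the others as parents, so $\pi(y_\cg)=c_{\cg^\ci}$.
An arc contributes to $\pi(y)_S$ exactly when its head contains $S$ and its tail does not.
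Thus $\pi(y)_S$ is the total net inflow at the nodes $T\supseteq S$, and M\"obius inversion finishes the proof.
\end{proof}

\begin{definition}\label{def:cut}
Write $m_\cu(x)=\sum_{T\in\cu}m_T(x)$.
The \emph{flow equations} are $m_{\mathcal K}(x)=0$ for the connected components $\mathcal K$ of $\Gamma$.
The \emph{clique equations} are $x_S=1$ for the nonempty cliques $S$ of $G$.
The \emph{cut inequalities} are $m_\cu(x)\ge0$ for the upsets $\cu$ of $\Gamma$.
\end{definition}

Call a flow $y$ \emph{consistent} if $y\ge0$ and $\pi(y)$ satisfies the clique equations.
By Theorem~\ref{thm:gale} and Lemma~\ref{lem:inflow}, the solutions of the system in Definition~\ref{def:cut} are exactly the images $\pi(y)$ of consistent flows, and $m_\cu(\pi(y))=y(\delta(\cu))$ for each upset $\cu$.
Points of $Q_G$ are consistent, so the system is valid for every $G$.

\begin{example}\label{ex:path}
Let $G$ be the path $1-2-3-4$, with one experiment $z$ targeting $\{2,3\}$.
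The node $\{2,3,z\}$ is an upset, entered by the arcs $(2,\{3\})$ and $(3,\{2\})$.
Its cut inequality is $x_{23z}-x_{123z}-x_{234z}+x_{1234z}\ge0$, which reduces modulo the equations to $x_{123}+x_{234}\le1$.
\end{example}

A clique is \emph{monochromatic} if it lies in one class. The arcs $(v,A)$ for which $A\cup v$ is a monochromatic clique form the \emph{base} of $\Gamma$. The base is a union of components, one for each class. Its nodes are the sets $Z_v$ and the sets $S\cup Z_v$ for monochromatic cliques $S\ni v$. We denote the latter simply by $S$.

\subsection{Block graphs}
The \emph{marginal} of $y$ on an induced subgraph $H$ is given by $y^H_{v,A}=\sum_{A'\cap H=A}y_{v,A'}$ for $v\in H$.
The next lemma is the usual gluing of marginals along a tree \cite{Vor}.

\begin{lemma}\label{lem:glue}
A consistent flow $y$ lies in $Q_G$ if and only if $y^B\in Q_B$ for every block $B$.
\end{lemma}

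\begin{proof}
Necessity is clear. Conversely, represent each $y^B$ by a distribution $\mu_B$ on acyclic orientations of $B$.
The equation $x_{\{v\}}=1$ makes $y_{v,\cdot}$ a distribution.
Choose a root $v$ and draw its parent set $A$ from $y_{v,\cdot}$.
Orient each block $B\ni v$ according to $\mu_B$, conditioned on $v$ having parents $A\cap B$.
For every other $u\in B$, draw a parent set from $y_{u,\cdot}$, conditioned on its intersection with $B$, and continue with the remaining blocks at $u$.
By induction along the block tree, each block has law $\mu_B$ and each parent set has law $y_{u,\cdot}$. The resulting orientation is acyclic, and its expected family vector is $y$.
\end{proof}

\begin{lemma}[cf.\ \cite{Fal,Fio}]\label{lem:clique}
If $y$ is consistent and $B$ is a clique, then $y^B\in Q_B$.
\end{lemma}

\begin{proof}
View $y^B$ as a flow on the Boolean lattice $2^B$, with $(v,A)$ running from $A$ to $A\cup v$.
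By the clique equations, the total net inflow at the supersets of any nonempty $S\subseteq B$ is $1$.
So the net inflow is $1$ at $B$, $-1$ at $\emptyset$, and $0$ elsewhere.
Such a flow is a convex combination of maximal chains, and these are the family vectors of the linear orders of $B$.
\end{proof}

\begin{theorem}\label{thm:iff}
The system in Definition~\ref{def:cut} defines $\CIM_G^\ci$ if and only if $G$ is a block graph. In that case $Q_G$ is the set of consistent flows.
\end{theorem}

\begin{proof}
For block graphs, combine Lemmas~\ref{lem:glue} and~\ref{lem:clique}.
Otherwise $G$ has a hole or an induced diamond $H$. We construct a consistent flow $y$ for which $x=\pi(y)$ lies outside $\CIM_G^\ci$.
Place the vertices outside $H$ after $H$ in a fixed order, and give each of them its earlier neighbors as parents. It remains to define a consistent flow on $H$.

If $H$ is a hole, orient it cyclically. Then $x_S=0$ for all triples $S$ of consecutive vertices of $H$. This is impossible on $\CIM_G^\ci$, since every acyclic orientation of $H$ has a sink.

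If $H=\{a,b,c,d\}$ is a diamond with $c,d$ nonadjacent, give weight $\frac12$ to each of
\[
(a,\emptyset),\ (a,\{c,d\}),\quad (b,\{a,c\}),\ (b,\{a,d\}),\quad (c,\emptyset),\ (c,\{a,b\}),\quad (d,\emptyset),\ (d,\{a,b\}).
\]
The marginal on $\{a,b,c\}$ is the average of the orders $cab$ and $abc$, and symmetrically for $d$. So the flow is consistent. It has $x_{acd}=\frac12$ and $x_{abcd}=0$.
But $x_{acd}\le x_{abcd}$ is valid: if $c\to a\leftarrow d$ in a DAG, then the later of $a,b$ has the other three vertices as parents.
\end{proof}

\section{Facets for Block Graphs}\label{sec:facets}

In this section $G$ is a block graph, except where stated otherwise. We exclude a complete graph with only one class, for which the polytope is a point.
As $Q_G$ contains a strictly positive flow, the flow and clique equations define the affine hull of $\CIM_G^\ci$.
For a dibond $\beta$, let $F_\beta$ be the face defined by its cut inequality. It is a proper face, spanned by the imsets of the acyclic orientations that use no arc of $\beta$.
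By Theorem~\ref{thm:iff}, every facet has this form.

\subsection{Forked dibonds}
Outside the base, $\Gamma$ has two kinds of arcs.

A \emph{collider} is an arc $(v,A)$ for which $A$ is not a clique, so that $A$ meets at least two of the blocks at $v$.
Two nonadjacent members of $A$ have $v$ as their only common neighbor. Hence a collider shares no node with another arc, and is a dibond by itself.

Every remaining arc lies in a \emph{cube}. Given a block $B$, a class $W$ and a nonempty set $R\subseteq B\setminus W$, the cube consists of the arcs $(u,R\cup D)$ with $D\cup u\subseteq B\cap W$ and $u\notin D$.
Along an undirected path in $\Gamma$, both the class $W$ of the arcs and the part of a node outside $W$ stay fixed. So two cubes can meet only in their common bottom node, and a dibond that meets a cube is contained in it.
Call the cube \emph{inner} if $R\ne B\setminus W$.

\begin{definition}\label{def:forked}
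A \emph{step} of a block $B$ is a pair $(v,A)$ with $v\in B$ and $A\subseteq B\setminus v$. It \emph{leaves} $A$ and \emph{enters} $A\cup v$. The arcs \emph{over} it are the arcs $(v,A')$ with $A'\cap B=A$.
The step is \emph{open} for a dibond $\beta$ if some arc over it lies outside $\beta$.
We call $\beta$ \emph{forked} if, in every block $B$, every nonempty subset is entered by an open step and every proper subset is left by an open step.
\end{definition}

\begin{example}\label{ex:forked}
A collider is forked, since it leaves all steps open.
A dibond in an inner cube is also forked. Its only steps that can fail to be open are steps $(u,R\cup D)$ of $B$ with $u\in W$. Each set $R\cup D$ is also entered by a step at a vertex of $R$, and left by a step at a vertex of $B\setminus(W\cup R)$.
\end{example}

\begin{definition}\label{def:exceptional}
The following dibonds are \emph{exceptional}.
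\begin{enumerate}[(X1)]
\item If $G$ is complete with exactly two classes and $S$ is one of them: $\{(u,S):u\notin S\}$.
\item If $v$ lies in exactly two blocks $B,B'$, is the only cut vertex in $B$, satisfies $B'\subseteq W_v$, and $B\setminus v$ lies in a single class other than $W_v$: $\{(v,A):A\subseteq B'\setminus v\}$.
\item If $G$ has exactly two blocks and one class, with cut vertex $v$: all arcs $(v,A)$ that are not colliders.
\end{enumerate}
\end{definition}

We say that an acyclic orientation \emph{belongs to} a face $F$ if its imset lies in $F$. Let $\cn(F)$ be the set of arcs used by no such orientation.

\begin{lemma}\label{lem:unused}
Let $F$ be a nonempty proper face. Every arc of $\cn(F)$ lies in a dibond contained in $\cn(F)$. The face $F$ is a facet if and only if $F_\beta=F$ for all dibonds $\beta\subseteq\cn(F)$.
\end{lemma}

\begin{proof}
The second statement holds because $\beta\subseteq\cn(F)$ is equivalent to $F\subseteq F_\beta$.
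For the first, let $e\in\cn(F)$. Let $\cu$ be the set of nodes reachable from the head of $e$, where arcs of $\cn(F)$ may be traversed forwards and other arcs in either direction.
If $\cu$ does not contain the tail of $e$, then $\cu$ is an upset with $e\in\delta(\cu)\subseteq\cn(F)$, and we are done.

Otherwise we obtain an undirected cycle through $e$ that traverses its arcs in $\cn(F)$ forwards.
The average of the family vectors of the orientations belonging to $F$ is positive outside $\cn(F)$. Pushing a little flow around the cycle gives a consistent flow $y$ with $\pi(y)\in F$ and $y_e>0$.
By Theorem~\ref{thm:iff}, $y$ is a convex combination of acyclic orientations. They all belong to $F$ and one of them uses $e$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:facets}
The map $\beta\mapsto F_\beta$ is a bijection from the set of forked or exceptional dibonds to the set of facets of $\CIM_G^\ci$.
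\end{theorem}

\begin{proof}
An acyclic orientation orders each block linearly. Call $S\subseteq B$ \emph{missing} for a face if it is not an initial segment of $B$ in any orientation belonging to that face.

\textbf{Forked dibonds give facets.}
Let $\beta$ be forked and $(v,A)\notin\beta$. Give $v$ the parents $A$.
In each block $B\ni v$ the step $(v,A\cap B)$ is open, and it extends downwards and upwards to a maximal chain of open steps.
For every other $u\in B$, choose an arc outside $\beta$ over the step at $u$, and repeat with the remaining blocks at $u$.
This constructs an acyclic orientation that uses $(v,A)$ and no arc of $\beta$.
Thus $F_\beta$ is nonempty, $\cn(F_\beta)=\beta$, and no set is missing. By Lemma~\ref{lem:unused}, distinct forked dibonds give distinct facets.

\textbf{Exceptional dibonds give facets.}
In case (X1) put $B=V$, and in case (X2) put $S=\{v\}$.
An orientation belongs to $F_\beta$ exactly when $S$ is not an initial segment of $B$.
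Every step of $B$ that neither enters nor leaves $S$ lies on a maximal chain avoiding $S$.
So $\cn(F_\beta)$ consists of the arcs over steps entering $S$ and the arcs over steps leaving $S$.
These two sets are dibonds in different components of $\Gamma$, and both define $F_\beta$. Lemma~\ref{lem:unused} applies.

In case (X3), comparing v-structures shows that the polytope has one vertex for each collider and one further vertex. The value of $y$ on a collider is a linear function of $\pi(y)$, so the polytope is a simplex (cf.\ \cite{LRS}). The face $F_\beta$ omits just one vertex.

The missing sets distinguish the exceptional facets from each other and from the forked ones.

\textbf{There are no other facets.}
Let $F$ be a facet not given by a forked dibond.
By Lemma~\ref{lem:unused} and Example~\ref{ex:forked}, $\cn(F)$ contains no collider and no arc of an inner cube.
It suffices to find an exceptional dibond in $\cn(F)$.

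Since $F=F_\beta$ for some $\beta$ that is not forked, some subset $S$ of some block $B$ is missing, and $\emptyset\ne S\ne B$.
For each $u\in B$, all arcs over the step $(u,S\setminus u)$ lie in $\cn(F)$. This has two consequences.
\begin{enumerate}[(i)]
\item If $u$ is a cut vertex, none of these arcs is a collider. Hence $S=\{u\}$ and $u$ lies in exactly two blocks.
\item The arc $(u,S\setminus u)$ is not in an inner cube, so $W_u$ contains $S$ or $B\setminus S$. Hence either $B$ is monochromatic, or $S$ and $B\setminus S$ lie in two different classes.
\end{enumerate}
If $G=B$, then (ii) gives a dibond of type (X1) in $\cn(F)$.
Otherwise, by (i), $S=\{v\}$, where $v$ is the only cut vertex in $B$ and lies in just one other block $B'$.
All arcs $(v,A)$ with $A\subseteq B'\setminus v$ are in $\cn(F)$.

We claim that $B'\subseteq W_v$. If $u\in B'\setminus W_v$, then $(v,\{u\})$ lies in a cube of $B'$, and by Lemma~\ref{lem:unused} some dibond in this cube defines $F$.
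Take an orientation in which $v$ comes first in both blocks and $B'\cap W_v$ is an initial segment of $B'$. It uses no arc of the cube, so it belongs to $F$. This contradicts the fact that $S$ is missing.

If $B$ is not monochromatic, we have now found a dibond of type (X2).
Suppose that $B\subseteq W_v$. In an orientation with $\pa(v)\subseteq B$, moving $v$ to the front of $B$ changes no v-structure, so no such orientation belongs to $F$.
Therefore $\{v\}$ is also missing in $B'$. Applying (i) to $B'$ gives $G=B\cup B'$, and $\cn(F)$ contains the dibond of type (X3).
\end{proof}

Theorems~\ref{thm:iff} and~\ref{thm:facets} together prove Theorem~\ref{thm:block}.

\subsection{Trees}
We now write the facets of a tree in imset coordinates. The following functionals make sense for any graph $G$ with no induced diamond, and are used again in Section~\ref{sec:cycles}.
For a set $A\subseteq N(v)$ that is not a clique, and for an edge $uv$ that lies in no triangle, put
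\[
\sigma_{v,A}(x)=\sum_{A\subseteq A'\subseteq N(v)}(-1)^{|A'\setminus A|}x_{A'\cup v},
\qquad
\eta_{u\to v}(x)=
\begin{cases}
\sum_{A\ni u,\,|A|\ge2}\sigma_{v,A}(x)&\text{if }Z_u=Z_v,\\
x_{uvz}&\text{if }z\in Z_v\setminus Z_u,\\
1-x_{uvz}&\text{if }z\in Z_u\setminus Z_v.
\end{cases}
\]
In the last two cases any such $z$ may be chosen.
Let $h_{u\to v}$ be $y_{v,\{u\}}$ if $Z_u=Z_v$, and $0$ otherwise. If $y$ is consistent and $x=\pi(y)$, then
\begin{equation}\label{eq:visible}
y_{v,A}=\sigma_{v,A}(x),\qquad \sum_{A\ni u}y_{v,A}=\eta_{u\to v}(x)+h_{u\to v}.
\end{equation}
The first identity follows by M\"obius inversion, because $v$ is the only vertex of $A'\cup v$ adjacent to all the others. The second follows from the first, the definition of $\pi$, and the equation $x_{uv}=1$.

\begin{corollary}\label{cor:trees}
Let $G$ be a tree with $p\ge3$, and let $\ci$ be arbitrary. The following inequalities define the facets of $\CIM_G^\ci$, each exactly once.
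\begin{enumerate}[(1)]
\item $\sigma_{v,A}(x)\ge0$, for $A\subseteq N(v)$ with $|A|\ge2$.
\item $\eta_{u\to v}(x)+\eta_{v\to u}(x)\le1$, for each edge $uv$ with $Z_u=Z_v$ and neither end a leaf.
\item $\sum_{A\ni u,\,|A|\ge2}\sigma_{v,A}(x)\le\eta_{u\to v}(x)$, for each non-leaf $v$ and each $u\in N(v)\setminus W_v$.
\item The inequality
\[
\sum_{v\in U}\Bigl(\sum_{u\in N(v)\setminus W}\eta_{u\to v}(x)+\sum_{|A|\ge2}\bigl(1-|A\cap U|-|A\setminus W|\bigr)\sigma_{v,A}(x)\Bigr)\le1,
\]
for each subtree $U$ contained in a class $W$ such that $U$ contains no leaf of $G$, and no vertex of $U$ with degree two in $G$ has a neighbor in $W\setminus U$.
\item The inequality in (4) with $U=\{v\}$ and $W=W_v$, where $v$ has degree two and either one neighbor of $v$ lies in $W$ and the other is a leaf outside $W$, or $p=3$ and $W=V$.
\end{enumerate}
\end{corollary}

\begin{proof}
The colliders give (1), and the cubes, which are single arcs $(v,\{u\})$, give (3).
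The dibonds in the base are the pairs $\{(v,\{u\}),(u,\{v\})\}$, which give (2), and the sets
\[
\beta_U=\{(v,\emptyset):v\in U\}\cup\{(v,\{u\}):v\in U,\ u\in N(v)\cap W\setminus U\}
\]
for subtrees $U$ of a class $W$.
The vertex and edge equations on $U$ imply $\sum_{v\in U}\sum_A(1-|A\cap U|)y_{v,A}=1$. Together with \eqref{eq:visible}, this turns $y(\beta_U)\ge0$ into the inequality in (4).

In a tree, a dibond is forked exactly when, for each $v$ and $u\in N(v)$, it omits a family of $v$ containing $u$ and a family of $v$ not containing $u$. This gives the side conditions in (2)--(4). The exceptional dibonds give (5).
\end{proof}

Types (1), (2)--(3) and (4)--(5) extend the star, bidirected-edge and forked-tree inequalities of \cite{HJS}, respectively.

\begin{example}
The polytope of Example~\ref{ex:path} has dimension four, seven vertices and eight facets:
\begin{gather*}
0\le x_{123}\le x_{12z}\le1,\qquad 0\le x_{234}\le x_{34z}\le1,\\
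x_{123}+x_{234}\le1,\qquad x_{12z}+x_{34z}\le1+x_{123}+x_{234}.
\end{gather*}
The last inequality has type (4), with $U=\{2,3\}$. The bounds $x_{12z}\le1$ and $x_{34z}\le1$ have type (5).
\end{example}

\section{Cycles}\label{sec:cycles}

\subsection{Parity-cut inequalities}
Let $C$ be a hole, let $y$ be consistent, and let $x=\pi(y)$. For $v\in C$ with neighbors $v^-,v^+$ on $C$, put
\[
a_v=x_{v^-vv^+},\qquad d_v=\sum_A|A\cap C|\,y_{v,A},\qquad t_v=1-d_v+2a_v.
\]
In the marginal $y^C$, these are the probability that $v$ is a sink, the expected in-degree of $v$, and the probability that $v$ is a source or a sink.
For $F\subseteq C$ of odd size, put
\[
\rho_F(y)=d(F)-a(F)+a(C\setminus F)-\tfrac12(|F|+1).
\]
Since $d(C)=|C|$ and $t\in[0,1]^C$, we have
\begin{equation}\label{eq:l1}
2\rho_F(y)+1=\sum_{v\in F}(1-t_v)+\sum_{v\in C\setminus F}t_v=\|t-\mathbf 1_F\|_1.
\end{equation}

\begin{lemma}\label{lem:hole}
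We have $y^C\in Q_C$ if and only if $a(C)\ge1$ and $\rho_F(y)\ge0$ for all odd $F\subseteq C$.
\end{lemma}

\begin{proof}
We use the following theorem of Barahona and Mahjoub \cite{BM}. The cut polytope of a graph with no $K_5$ minor is defined by $0\le w\le1$ and the inequalities $\sum_{f\in F}(1-w_f)+\sum_{f\in D\setminus F}w_f\ge1$, where $D$ is the edge set of a chordless cycle and $F\subseteq D$ is odd.

Apply it to the wheel whose rim vertices are the edges of $C$. Its cuts correspond to arbitrary orientations of $C$, with the clockwise edges on the side opposite the hub.
The spoke coordinates are the probabilities of the clockwise directions, and the rim coordinates are the $t_v$.
The inequalities of the triangles say that $y^C\ge0$, and those of the rim say that $\rho_F(y)\ge0$.
So $y^C$ is a convex combination of orientations of $C$, possibly cyclic, exactly when all $\rho_F(y)\ge0$.

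The condition $a(C)\ge1$ is clearly necessary. Assume it, and choose a convex combination with the least weight on the two cyclic orientations.
If a cyclic orientation $O$ has positive weight, then so does some $O'$ with at least two sinks.
The edges on which $O$ and $O'$ differ form at least two vertex-disjoint paths. Reversing one of these paths in both $O$ and $O'$ gives two acyclic orientations with the same sum of family vectors. This contradicts minimality.
\end{proof}

Until the end of Section~\ref{subsec:complete}, every block of $G$ is a clique or a hole.
Let $C$ be a block that is a hole, and let $X\subseteq C$. Write $e(X)$ for the number of edges inside $X$. Let $\eta^\inn(X)$ and $\eta^\out(X)$ be the sums of $\eta_{u\to v}(x)$ over the edges of $C$ with exactly one end in $X$, directed into and out of $X$, respectively. Define $h^\inn(X)$ and $h^\out(X)$ likewise.
For an odd set $F$ with $X\subseteq F\subseteq C$, put $Y=F\setminus X$ and define the affine function
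\[
\kappa_{C,X,F}(x)=e(X)+\eta^\inn(X)+2|Y|-e(Y)-\eta^\out(Y)-a(F)+a(C\setminus F)-\tfrac12(|F|+1).
\]

\begin{definition}\label{def:parity}
The \emph{sink inequality} of a hole $C$ is $\sum_{v\in C}x_{v^-vv^+}\ge1$.
Let $\cu$ be an upset of the base consisting of nonempty monochromatic cliques, and let $U=\{v:\{v\}\in\cu\}$.
Choose a set $\mathcal C$ of holes, and for each $C\in\mathcal C$ an odd set $F_C$ with $U\cap C\subseteq F_C\subseteq C$.
The associated \emph{parity-cut inequality} is
\[
m_\cu(x)+\sum_{C\in\mathcal C}\kappa_{C,\,U\cap C,\,F_C}(x)\ge0 .
\]
\end{definition}

\begin{example}
Take $\cu=\emptyset$, a single hole $C$ of odd length, and $F_C=C$. We obtain $\sum_{v\in C}x_{v^-vv^+}\le(|C|-1)/2$, the odd-cycle inequality for the stable set of sinks. The link with stable sets was observed in \cite{LRS}.
\end{example}

\begin{lemma}\label{lem:valid}
For consistent $y$ and $x=\pi(y)$,
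\begin{equation}\label{eq:kappa}
\kappa_{C,X,F}(x)=\rho_F(y)-h^\inn(X)+h^\out(F\setminus X).
\end{equation}
The parity-cut inequalities are valid on $\CIM_G^\ci$.
\end{lemma}

\begin{proof}
Counting edges and using \eqref{eq:visible} gives
\begin{equation}\label{eq:degrees}
d(X)=e(X)+\eta^\inn(X)+h^\inn(X),\qquad d(Y)=2|Y|-e(Y)-\eta^\out(Y)-h^\out(Y),
\end{equation}
and hence \eqref{eq:kappa}.
The arcs counted by $h^\inn(U\cap C)$ enter $\cu$, so $m_\cu(x)\ge\sum_{C\in\mathcal C}h^\inn(U\cap C)$.
For $y\in Q_G$ the remaining terms in \eqref{eq:kappa} are nonnegative.
\end{proof}

\subsection{Completeness}\label{subsec:complete}
Given a consistent flow, we will reroute it inside the base until it satisfies all the inequalities $\rho_F\ge0$.
Different blocks compete for the flow on the arcs $(v,\emptyset)$. The next lemma divides this flow among them.

\begin{lemma}\label{lem:share}
Let $s\in\rr^V$, and for each block $B$ let $g_B:2^B\to\rr$ satisfy $g_B(\emptyset)=0$. Suppose that
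\[
s(U)+\sum_Bg_B(U\cap B)\ge0\qquad\text{for all }U\subseteq V.
\]
Then there are vectors $\tau_B\in\rr^B$ such that $\tau_B(X)\le g_B(X)$ for all $X\subseteq B$, and $s_v+\sum_{B\ni v}\tau_{B,v}\ge0$ for all $v$.
\end{lemma}

\begin{proof}
Induct on the number of blocks, regarding a single vertex as having none.
Choose a block $B$ and $r\in B$ such that no vertex of $B\setminus r$ lies in another block. Put
\[
\tau_{B,v}=-s_v\quad(v\ne r),\qquad \tau_{B,r}=\min_{r\in X\subseteq B}\bigl(g_B(X)+s(X\setminus r)\bigr).
\]
Then $\tau_B(X)\le g_B(X)$, by construction if $r\in X$, and by the hypothesis with $U=X$ otherwise.
Delete $B\setminus r$ and add $\tau_{B,r}$ to $s_r$. The hypothesis persists: for $U\ni r$, apply the old hypothesis to the union of $U$ with a minimizing $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All the constraints are valid. Let $x$ satisfy them, and fix a consistent flow $y$ with $\pi(y)=x$.
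For a block $B$, let $\ca_B$ be the set of base arcs $(v,A)$ with $A\ne\emptyset$ and $A\cup v\subseteq B$.

\textbf{Step 1: dividing the flow.}
For $X\subseteq B$, let $g_B(X)$ be the least of the following numbers:
\begin{enumerate}[(a)]
\item the $y$-flow on the arcs of $\ca_B$ entering $\cu_B$, where $\cu_B$ is any upward closed collection of nonempty monochromatic cliques of $B$ whose singletons are those of $X$;
\item if $B$ is a hole, $\rho_F(y)+h^\out(F\setminus X)$, where $F$ is any odd set with $X\subseteq F\subseteq B$.
\end{enumerate}
Given $U\subseteq V$, choose a minimizer for $g_B(U\cap B)$ in every block. Where it has type (b), put $B$ in $\mathcal C$ and let $\cu_B$ consist of the monochromatic cliques of $B$ that meet $U$. For this collection the number in (a) is $h^\inn(U\cap B)$.
By \eqref{eq:kappa}, the parity-cut inequality for $\cu=\bigcup_B\cu_B$ and these choices reads
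\[
\sum_{v\in U}y_{v,\emptyset}+\sum_Bg_B(U\cap B)\ge0.
\]
Since $g_B(\emptyset)\le0$ by (a), the case $U=\emptyset$ shows that every $g_B(\emptyset)$ is zero.
Let the vectors $\tau_B$ be given by Lemma~\ref{lem:share} with $s_v=y_{v,\emptyset}$.

\textbf{Step 2: rerouting block by block.}
Let $P_B$ be the convex set of nonnegative flows on $\ca_B$ that have the same net inflow as $y|_{\ca_B}$ at each clique of size at least two, and whose outflow from each singleton $\{v\}$ is at least that of $y|_{\ca_B}$ plus $\tau_{B,v}$.

This set is nonempty. To see this, adjoin to $\ca_B$ the arcs $(v,\emptyset)$ for $v\in B$. Prescribe the net inflows of $y|_{\ca_B}$, decreased by $\tau_{B,v}$ at each singleton $\{v\}$ and balanced at the nodes $Z_v$. The conditions of Theorem~\ref{thm:gale} say that $\tau_B(X)$ is at most each number in (a), which is true.

Choose any element of each $P_B$ to replace $y|_{\ca_B}$, and add to $y_{v,\emptyset}$ the total change in the outflow from $\{v\}$. This change is at least $\sum_{B\ni v}\tau_{B,v}\ge-y_{v,\emptyset}$.
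The result is nonnegative and has the same net inflows as $y$, so it is a consistent flow with image $x$.
By \eqref{eq:visible}, its marginal on a hole $C$ depends only on $x$ and the chosen element of $P_C$.

\textbf{Step 3: one parity inequality.}
Fix a hole $C$. We mark quantities computed from an element $y'\in P_C$ with a prime.
The set $P_C$ is described by
\[
h'\ge0,\qquad h'_{u\to v}+h'_{v\to u}=h_{u\to v}+h_{v\to u},\qquad d'_v\le d_v-\tau_{C,v}.
\]
Given an odd set $F\subseteq C$, choose $y'\in P_C$ maximizing $d'(F)$.
Start from the vertices of $F$ at which the last inequality is strict, and let $Y$ be the set of vertices reachable from them along edges $u\to v$ with $h'_{u\to v}>0$.
If such a path ended outside $F$, reversing a little flow along it would increase $d'(F)$. So $Y\subseteq F$.

No positive $h'$ leaves $Y$, so \eqref{eq:degrees} gives $d'(Y)=d(Y)+h^\out(Y)$. On $X=F\setminus Y$ we have $d'(X)=d(X)-\tau_C(X)$. Therefore, by (b),
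\[
\rho_F(y')=\rho_F(y)+h^\out(F\setminus X)-\tau_C(X)\ge0.
\]

\textbf{Step 4: all parity inequalities.}
The sets $\{y'\in P_C:\rho_F(y')<0\}$, for odd $F$, are open in $P_C$.
They are pairwise disjoint by \eqref{eq:l1}, because indicator vectors of distinct odd sets have $\ell_1$-distance at least two.
By Step 3 none of them is all of $P_C$. Since $P_C$ is connected, they do not cover it.

Choose an uncovered element for every hole, and any element of $P_B$ for the other blocks.
By Lemmas~\ref{lem:clique} and~\ref{lem:hole} and the sink inequalities, the resulting flow has its marginal on each block $B$ in $Q_B$.
It lies in $Q_G$ by Lemma~\ref{lem:glue}, so $x\in\CIM_G^\ci$.
\end{proof}

\subsection{Other blocks}
The proof shows that, for the graphs in Theorem~\ref{thm:main}, the only constraints on a flow come from its marginals on cliques and holes. No other graphs have this property.

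\begin{proposition}\label{prop:theta}
If some block of $G$ is neither a clique nor a cycle, there is a consistent flow $y\notin Q_G$ with $y^H\in Q_H$ for every clique and every hole $H$. If each class is a single vertex, then $\pi(y)\notin\CIM_G^\ci$.
\end{proposition}

\begin{proof}
We first find an induced \emph{theta}, that is, two vertices $a,b$ joined by three internally disjoint paths, with no other edges.
A diamond is a theta. If the block has no induced diamond, it properly contains a hole $C$.
A vertex outside $C$ with exactly two neighbors on $C$ forms a theta with $C$.
If a vertex has at least three neighbors on $C$, they cut $C$ into segments, one of which has length at least two. The vertex then forms a theta with two consecutive segments other than that one.
If neither case occurs, take a shortest path that joins two vertices of $C$ and has nonempty interior outside $C$. It forms a theta with $C$.

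Let $r\in\{2,3\}$ be the number of paths of the theta that have interior vertices, and fix one interior vertex on each.
For $\xi\in\{0,1\}^r$, direct the $i$-th path away from its chosen vertex if $\xi_i=1$, and towards it otherwise. Direct the edge $ab$, if present, from $a$ to $b$. Place all other vertices of $G$ afterwards in a fixed order. This gives an acyclic orientation $\cg_\xi$.

Let $y_{\mathrm{even}}$ and $y_{\mathrm{odd}}$ be the averages of $y_{\cg_\xi}$ over the vectors $\xi$ with even and odd sum. Any $r-1$ bits are uniformly distributed in both cases, so the two averages agree away from $a$ and $b$.
Let $y$ equal $y_{\mathrm{odd}}$ at $b$ and $y_{\mathrm{even}}$ elsewhere.
Let $H$ be a clique or a hole. If $a\notin H$, then $y^H=y_{\mathrm{odd}}^H$.
If $a\in H$, then either $b\notin H$ or the parents of $b$ in $H$ depend on at most $r-1$ bits, so $y^H=y_{\mathrm{even}}^H$.
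In particular $y$ is consistent.

An orientation using only families in the support of $y$ must be some $\cg_\xi$, with $\xi$ even because of $a$ and odd because of $b$. Hence $y\notin Q_G$.
If all classes are single vertices, no two arcs of $\Gamma$ share a node, so $\pi$ is injective.
\end{proof}

\section{General Skeletons}\label{sec:hard}

\begin{lemma}\label{lem:leaves}
Let $H^+$ be obtained from a graph $H$ by attaching two new leaves $v',v''$ to every vertex $v$. For every $\ci$, some face of $\CIM_{H^+}^\ci$ is affinely isomorphic to $Q_H$.
\end{lemma}

\begin{proof}
Take the face on which $x_{v'vv''}=1$ for all $v$. The orientations belonging to it are the acyclic orientations of $H$ extended by $v'\to v\leftarrow v''$, and their imsets are affine functions of their family vectors on $H$.
Conversely, for $A\subseteq N_H(v)$ the coordinate $x_{A\cup\{v,v'\}}$ indicates whether $A\subseteq\pa(v)$. M\"obius inversion recovers the family vector.
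\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take a vertex $v_{ij}$ for each two-element subset $\{i,j\}\subseteq[k]$.
For each $i$, list the $k-1$ vertices $v_{ij}$ in some order, and join each consecutive pair through a new vertex, called a \emph{wire of color $i$}.
The resulting graph $H_1$ is bipartite with maximum degree at most four. Making the $v_{ij}$ a clique gives a chordal graph $H_2$.

Define a face of $Q_{H_1}$, and one of $Q_{H_2}$, by setting the following families to zero:
\begin{itemize}
\item those giving a wire exactly one parent;
\item those giving $v_{ij}$ some but not all of its adjacent wires of one color as parents;
\item in $H_2$, those that disagree with a fixed linear order of the $v_{ij}$.
\end{itemize}
In the remaining orientations, the wires of color $i$ are either all sources ($\xi_i=1$) or all sinks ($\xi_i=0$). Every $\xi\in\{0,1\}^k$ gives an acyclic orientation.
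The family of a wire of color $i$ records exactly $\xi_i$, and the family of $v_{ij}$ records exactly $(\xi_i,\xi_j)$.
So the family vector and $(\xi_i\xi_j)_{i\le j}$ are affine functions of one another, and the face is isomorphic to $\COR_k$.
By Lemma~\ref{lem:leaves}, the graphs $H_1^+$ and $H_2^+$ are as required.
\end{proof}

Thus a solution of Problem~\ref{prob} for chordal graphs would contain an H-representation of every correlation polytope.
For the graphs $H_1^+$, the polytope $\CIM_G^\ci$ has dimension $O(p)$, yet every extended formulation of it has $2^{\Omega(\sqrt p)}$ inequalities. This is because $\COR_k$ needs $2^{\Omega(k)}$ inequalities \cite{FMPTW}, and extension complexity does not increase on passing to a face.

Linear optimization over $\COR_k$ is NP-hard. By penalizing the constraints that define the face above, so is linear optimization over these polytopes.
Karp and Papadimitriou \cite{KP} showed that an NP-hard combinatorial optimization problem has no linear description whose inequalities can be recognized in NP, unless $\mathrm{NP}=\mathrm{coNP}$.
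Under the assumption $\mathrm{NP}\ne\mathrm{coNP}$, Problem~\ref{prob} therefore has no explicit solution in this sense, even for $\ci=(\emptyset)$ and bipartite skeletons of bounded degree.

\section{Applications}

The algorithm QIGTreeLearn of \cite{HJS} estimates a tree and then discards every experiment that does not target a leaf. In the protein signaling example of that paper, this removes three of the five experiments.
Corollary~\ref{cor:trees} supplies the feasible region for all experiments at once, including those with several targets. We have not repeated the data analysis.

For a block graph it is not necessary to list the facets. By Theorem~\ref{thm:iff}, one may optimize over consistent flows, with $\sum_v2^{\deg v}$ nonnegative variables and one equation per clique.
The same description covers experiments whose targets are unknown.

\begin{corollary}
Let $G$ be a block graph and fix $K$. Let $\Gamma^*$ have an arc $(v,A,Z)$ from $A\cup Z$ to $A\cup Z\cup v$ for every family $(v,A)$ and every $Z\subseteq\cz$.
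The convex hull of the polytopes $\CIM_G^\ci$, over all sequences of $K$ targets, is defined by the clique equations together with the flow equations and cut inequalities of $\Gamma^*$.
\end{corollary}

\begin{proof}
Validity follows as in Section~\ref{sec:cuts}. By Theorem~\ref{thm:gale}, any solution comes from a nonnegative flow $y$ on $\Gamma^*$.
Summing $y$ over $Z$ gives a consistent flow, which by Theorem~\ref{thm:iff} is represented by a random acyclic orientation.
Given this orientation, choose each $Z_v=Z$ independently with probability proportional to $y_{v,\pa(v),Z}$. The expected imset is the given solution.
\end{proof}

\section{Discussion and Future Work}

The intervention targets place no restriction on any of the results above. They only determine how the imset network falls into components.
The difficulty of Problem~\ref{prob} lies in the blocks of the skeleton. Directed cuts suffice exactly for block graphs, constraints from cliques and holes suffice for all targets exactly when the blocks are cliques or cycles, and Theorem~\ref{thm:hard} obstructs a general solution.

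Some questions remain. When $G$ has holes, the H-representation in Theorem~\ref{thm:main} is complete but redundant, and we have not determined which of its inequalities define facets.
By Proposition~\ref{prop:theta}, the next case is that of theta blocks. Lemma~\ref{lem:share} does not depend on the shape of the blocks and may be useful there.
Finally, our results fix the skeleton, so they do not address the chordal graph polytope or the bounded in-degree polytopes of \cite{CHP}.

\end{document}
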